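\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sg}{\sigma}
\newcommand{\acal}{{\mathcal A}}
\newcommand{\mcal}{{\mathcal M}}
\newcommand{\tcal}{{\mathcal T}}
\newcommand{\ucal}{{\mathcal U}}
\newcommand{\1}{{\mathbf 1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}

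\begin{document}

\title[Polymer endpoint with a curved boundary]{Tail decay for the endpoint of a directed polymer with a curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\acal_2$ be the Airy$_2$ process. For every $c>0$ we find the complete tail expansion, including the constant factor, of the density of $\tcal_c=\arg\max_{u\in\R}(\acal_2(u)-cu^2)$. The expansion changes form at $c=1$, and the transition is described by the area under a Brownian excursion. At $c=1$ the result corrects two constants in a theorem of Bothner and Liechty. We also obtain the left tail of $\max_{u\in\R}(\acal_2(u)-cu^2)$, with its constant factor, for every $c>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

At zero temperature, a directed polymer in a random medium \cite{HH} is the up-right lattice path from the origin which collects the largest sum of independent random weights. Suppose that its end is free to move along a line. For geometric weights, the rescaled energy and endpoint converge to the maximum of $\acal_2(u)-u^2$ and to its location \cite{Joh,CH}. Here $\acal_2$ is the stationary Airy$_2$ process \cite{PS}.

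The coefficient of $u^2$ measures the curvature of the limit shape relative to the target line. If the target is itself curved, this coefficient can be any positive number, see \cite{CLW,QRflat}. We therefore consider
\begin{equation*}
\mcal_c=\max_{u\in\R}\big(\acal_2(u)-cu^2\big),\qquad \tcal_c=\arg\max_{u\in\R}\big(\acal_2(u)-cu^2\big),\qquad c>0.
\end{equation*}
The maximizer is almost surely unique, because the increments of $\acal_2$ are locally absolutely continuous with respect to Brownian motion \cite{CH}. We write $F_c(m)=\PP(\mcal_c\le m)$. The joint density of $(\mcal_c,\tcal_c)$, whose existence is shown below, is denoted by $\hat P_c(m,t)$, and the density of $\tcal_c$ by $\hat P_c(t)$. Both are even in $t$.

The flat case $c=1$ is well studied. Johansson \cite{Joh} proved that $2^{2/3}\mcal_1$ has the GOE Tracy--Widom law. By Baik, Buckingham and DiFranco \cite{BBD}, we thus have $1-F_1(m)=O(e^{-\frac43m^{3/2}})$ as $m\to\infty$, and
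\begin{equation}\label{GOE}
F_1(-2^{-1/3}s)=2^{-1/4}e^{\frac12\z'(-1)}s^{-1/16}e^{-\frac{s^3}{12}-\frac{s^{3/2}}3}\Big(1-\frac1{48s^{3/2}}+O(s^{-3})\Big),\quad s\to\infty,
\end{equation}
with a full series in $s^{-3/2}$. Here $\z'(-1)$ refers to the Riemann zeta function. Formulas for $\hat P_1(m,t)$ were found by Moreno Flores, Quastel and Remenik \cite{MFQR} and by Schehr \cite{Sch}, and were shown to agree in \cite{BLS}. The cubic decay of the tails of $\tcal_1$ was studied in \cite{CH,Sch,QRtails}, and for last passage percolation in \cite{AB}. The most precise result is the expansion of $\hat P_1(t)$ by Bothner and Liechty \cite{BL}, which rests on the Painlev\'e II equation.

We determine the tail for all curvatures. Throughout the paper,
\begin{equation*}
\ka=\sqrt c,\qquad \nu=1-\frac1\ka,\qquad \ell=(c+\ka)^{1/3},\qquad
\gamma_c=2^{-1/4}c^{-1/48}e^{\frac12\z'(-1)+\frac5{24}\nu},
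\end{equation*}
and $0>a_1>a_2>\cdots$ are the zeros of the Airy function $\Ai$.

\begin{theo}\label{main}
Fix $c>0$ and let $t\to\infty$.

\textup{(i)} If $0<c<1$, then with $S=\ell\sqrt{8t/(1+\ka)}$,
\begin{multline*}
\hat P_c(t)=\frac{(1-\ka)\ell^2\gamma_c}{\sqrt{\pi\ka}}\,e^{\frac1{4\ka}-\frac{4\ka}{1-c}}\,S^{-9/16}\\
\times\exp\Big(-\frac43\ka^3t^3+\frac\ka6S^3-\frac13S^{3/2}\Big)\big(1+O(t^{-3/4})\big).
\end{multline*}

\textup{(ii)} If $c=1$, then with $\varphi(t)=t^3-2t^{3/2}+3t^{3/4}$ and $\tau=2^{-23/6}\pi^{-1/2}e^{\frac94+\frac12\z'(-1)}$,
\begin{equation*}
\hat P_1(t)=\tau e^{-\frac43\varphi(t)}t^{-81/32}\Big(1+\frac{13}{4t^{3/4}}+O(t^{-3/2})\Big).
\end{equation*}

\textup{(iii)} If $c>1$, then with $S=2\ell\sqrt{t/\ka}$,
\begin{multline*}
\hat P_c(t)=\sqrt2\,\nu\ell^2\gamma_c\,e^{\frac9{4\ka}}S^{-33/16}\\
\times\exp\Big(-\frac{\ell^6}3t^3+\frac\ka6S^3+a_1(c-1)^{2/3}t-S^{3/2}-a_1\nu^{2/3}S^{1/2}\Big)\big(1+O(t^{-1/4})\big).
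\end{multline*}

The last factor has a complete asymptotic expansion, in powers of $t^{-3/4}$ in cases \textup{(i)} and \textup{(ii)}, and of $t^{-1/4}$ in case \textup{(iii)}.
\end{theo}

Thus $\log\hat P_c(t)\sim-I_ct^3$, where
\begin{equation*}
I_c=\tfrac43c^{3/2}+\tfrac13c\,(\sqrt c-1)_+^2 .
\end{equation*}
The second derivative of this rate jumps at $c=1$.

\begin{cor}\label{main2}
For every $c>0$, as $t\to\infty$,
\begin{equation*}
\PP(|\tcal_c|>t)=\frac{2\hat P_c(t)}{3I_ct^2}\big(1+O(t^{-3/2})\big).
\end{equation*}
\end{cor}

\begin{rem}
Theorem 1.1 of \cite{BL} (we refer to the arXiv version) has the same form as (ii), but with the constant $2^{-29/6}\pi^{3/2}e^{\frac54+\frac12\z'(-1)}$ and the coefficient $15/4$. That constant must be multiplied by $2e/\pi^2$, and $15/4$ must be replaced by $13/4$. Appendix \ref{appC} locates the discrepancy. No result of \cite{BL} is used in our proofs.
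\end{rem}

The next theorem describes the critical window around $c=1$.

\begin{theo}\label{cross}
Let $\mathcal B$ be the area under a standard Brownian excursion. Fix $v\in\R$ and let $c=1+vt^{-3/2}$. Then, as $t\to\infty$,
\begin{equation*}
\frac{\hat P_c(t)}{\hat P_1(t)}\sim\exp\Big(-2vt^{3/2}+\frac43v-\frac7{12}v^2\Big)\,\EE\, e^{-\sqrt2\,v\mathcal B}.
\end{equation*}
\end{theo}

The main contribution to $\hat P_c(t)$ comes from values of $\mcal_c$ of order $-\sqrt t$. We therefore need the following extension of \eqref{GOE}.

\begin{theo}\label{left}
Let $s=-\ell m/\ka$. As $m\to-\infty$, uniformly for $c$ in compact subsets of $(0,\infty)$,
\begin{equation*}
F_c(m)=\gamma_c\,s^{-1/16}\exp\Big(-\frac{\ka}{12}s^3-\frac13s^{3/2}\Big)\big(1+O(s^{-3/2})\big),
\end{equation*}
and the last factor has a complete asymptotic expansion in powers of $s^{-3/2}$.
\end{theo}

\begin{rem}
The leading cubic term of $\log F_c$ for parabolic initial data was recently derived from the KP equation by Quastel and Rodriguez \cite[Theorem 7.6]{QRo}. The right tail of $\mcal_c$ was estimated by Ferrari and Vet\H o \cite{FV}. The Fredholm formula of Quastel and Remenik \cite{QRflat} covers $F_c$ for $c>1/4$, and another kernel for parabolic data is computed from a half-line Airy problem in \cite[Section 9.7.2]{NK}. For Brownian motion in place of $\acal_2$, the density of the maximizer and its tail, which also involves $a_1$, are due to Groeneboom \cite{Gro}. We know of no earlier tail asymptotics for $\tcal_c$ with $c\ne1$.
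\end{rem}

We derive exact formulas for $c>1$ only, and then continue them analytically through $c=1$. Section \ref{analytic} shows that $\hat P_c(m,t)$ is analytic in $c$. Section \ref{airy} gives a formula for it when $c>1$. Section \ref{rhp} introduces a Riemann--Hilbert problem which is analytic in $c$, connects it with this formula, and proves Theorem \ref{left}. Section \ref{hexp} studies the resulting analogue $h(s,w)$ of Schehr's function. In Section \ref{largeexp} we prove Theorem \ref{main} by Laplace's method, following the plan of \cite{BL}. Corollary \ref{main2} and Theorem \ref{cross} are proved in Section \ref{proofcor}.

The letters $C$ and $\ep$ denote large and small positive constants. Brownian motions and bridges have generator $\partial_x^2$, except in the definition of $\mathcal B$. We put $B_\pm=\pi(\Bi\mp i\Ai)$, so that $\Ai B_\pm'-\Ai'B_\pm=1$, and $\sg_3=\operatorname{diag}(1,-1)$.

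\section{Analytic dependence on the curvature}\label{analytic}

\begin{prop}\label{propG}
Let $I\subset(0,\infty)$ be a compact interval and let $m_0\in\R$. There is $\delta>0$ such that
\begin{equation*}
G(m,c,t,\epsilon)=\PP\big(\acal_2(u)\le m+cu^2+\epsilon(u-t)_+^2\text{ for all }u\big)
\end{equation*}
extends analytically to the complex $\delta$-neighborhood of $[m_0,\infty)\times I\times[0,\infty)\times\{0\}$, where it satisfies $|G-1|\le Ce^{-\delta\re m}$.
\end{prop}

\begin{proof}
By stationarity, $G=\PP(\acal_2\le g)$ with $g(u)=m+c(u+t)^2+\epsilon u_+^2$.

\emph{Step 1: a block determinant.} Let $H=-\partial_x^2+x$, and let $K_{\Ai}$ be the projection with kernel $\int_0^\infty\Ai(x+\la)\Ai(y+\la)d\la$. For $\re p>0$,
\begin{equation}\label{heat}
e^{-pH}(x,y)=\int_\R e^{p\la}\Ai(x+\la)\Ai(y+\la)d\la=\frac1{\sqrt{4\pi p}}e^{\frac{p^3}{12}-\frac{p(x+y)}2-\frac{(x-y)^2}{4p}}.
\end{equation}
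By the Feynman--Kac formula, for $p>0$ this is the heat kernel times the expectation of $e^{-\int B}$ over a Brownian bridge $B$ from $x$ to $y$ of duration $p$. Let $\Theta$ be the kernel obtained in this way on $[-L,L]$ by keeping only the paths with $B\le g$. Corwin, Quastel and Remenik \cite{CQR} proved that, for real $g\in H^1[-L,L]$,
\begin{equation}\label{cqr}
\PP(\acal_2\le g\text{ on }[-L,L])=\det\big(\1-K_{\Ai}+e^{LH}K_{\Ai}\Theta e^{LH}K_{\Ai}\big).
\end{equation}
We rewrite this with an extended kernel, in the spirit of \cite{BCR}.

Take $L$ to be an integer. Let $Q_j$ be the contribution to $e^{-H}$ of the paths on $[j,j+1]$ which exceed $g$ somewhere, so that $\Theta=\prod_{j=-L}^{L-1}(e^{-H}-Q_j)$. Introduce the block matrices $\mathsf Q=\operatorname{diag}(Q_j)$ and $\mathsf V=(1_{i<j}e^{-(j-i-1)H})$, the row $\mathsf A=(e^{-jH}K_{\Ai})$, and the column $\mathsf B=(e^{(i+1)H}K_{\Ai})$. We expand the product and use that $\mathsf{QV}$ is nilpotent. Then \eqref{cqr} becomes
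\begin{equation}\label{block}
\det\big(\1-\mathsf{AQ}(\1+\mathsf{VQ})^{-1}\mathsf B\big)=\det\big(\1-\mathsf Q(\mathsf{BA}-\mathsf V)\big).
\end{equation}
The unbounded factors cause no difficulty, since $Q_j$ has Gaussian decay at $-\infty$ by \eqref{Qb} below. Splitting $[j,j+1]$ in half exhibits the products as sums of products of Hilbert--Schmidt operators.

Put $k=j-i-1$. Laplace inversion in \eqref{heat} shows that the $(i,j)$ block of $\mathsf{BA}-\mathsf V$ is $\mathsf K_k-1_{k=0}\1$, where
\begin{equation}\label{Kk}
\mathsf K_k(x,y)=\frac1{2\pi i}\int\frac{e^{-pH}(x,y)}{p-k}\,dp .
\end{equation}
The contour is $p_0+e^{\pm i\pi/3}\R_+$, oriented upward, with $p_0=\eta(1+|k|)$ and any $\eta\in(0,\frac14)$.

\emph{Step 2: complex parameters.} At each integer time $j$ use the real coordinate $z=g(j)-x$. By the Cameron--Martin formula,
\begin{equation}\label{CM}
Q_j=\frac{e^{-(z-z')^2/4}}{\sqrt{4\pi}}\,\EE_{z\to z'}\Big[e^{\int_j^{j+1}(Z-g-\frac14g'^2)du+\frac12\int_j^{j+1}g'dZ};\ \min Z<0\Big].
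\end{equation}
In these coordinates, \eqref{Kk} and \eqref{CM} are analytic in $(m,c,t,\epsilon)$.

Let $r_j=1+|\re m-m_0|+(j+\re t)^2$ and $g_j=\min_{[j,j+1]}\re g$. There is $c_0>0$ such that, for all small $\delta$, on $[j,j+1]$,
\begin{equation*}
g_j\ge c_0r_j-C,\qquad|\im g|\le C\delta r_j,\qquad|\im g'|\le C\delta\sqrt{r_j}.
\end{equation*}
For a point $x$ at either end of this interval, put $d_j(x)=(g_j-\re x)_+$.

By \eqref{CM}, $|Q_j|$ is at most $e^{C\delta^2r_j}$ times the kernel for the real barrier $\re g$. A bridge between real points $x$ and $y$ reaches the level $g_j$ with probability $e^{-d_j(x)d_j(y)}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{Qb}
|Q_j(x,y)|\le Ce^{C\delta^2r_j}\psi_j(x)\psi_j(y),\qquad\psi_j(x)=e^{-\frac12\re x-\frac14d_j(x)^2}.
\end{equation}

In \eqref{Kk}, the point $x$ sits at time $i+1$ and $y$ sits at time $j$. With $r=r_i+r_j$ we have $1+|k|\le C\sqrt r$ and $|\im(x-y)|\le C\delta|k|\sqrt r$. On the contour, with $R=\re p\ge p_0$,
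\begin{equation*}
\re p^3\le Cp_0^3-R^3,\qquad|p|\le2R,\qquad-\re\frac{(x-y)^2}p\le\frac{(\im(x-y))^2}{R}.
\end{equation*}
So the real part of the exponent in \eqref{heat} is at most
\begin{equation*}
-\frac{R^3}{12}+R\Big[\Big(C\eta^2+C\delta+C\frac{\delta^2}{\eta^2}-\frac{c_0}2\Big)r+C+\frac{d_i(x)+d_j(y)}2\Big].
\end{equation*}
Choose first $\eta$ and then $\delta$ so that the coefficient of $r$ is negative. Then
\begin{equation*}
|\mathsf K_k(x,y)|\le Ce^{C(d_i(x)+d_j(y))^{3/2}}\le Ce^{\frac18d_i(x)^2+\frac18d_j(y)^2}.
\end{equation*}

It follows that the $(i,j)$ block of $\mathsf Q(\mathsf{BA}-\mathsf V)$ has a kernel bounded by
\begin{equation*}
Ce^{C\delta^2r_i}\psi_i(x)e^{d_j(y)^2/8}.
\end{equation*}
Moreover, for small $\delta$,
\begin{equation*}
\sum_je^{C\delta^2r_j}\int_\R\psi_je^{d_j^2/8}dz\le C\sum_je^{-c_0r_j/4}\le Ce^{-c_0\re m/4}.
\end{equation*}
By Hadamard's inequality, the Fredholm series of \eqref{block} converges uniformly as $L\to\infty$, and its limit has the stated properties.
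\end{proof}

\begin{cor}\label{cordens}
The density $\hat P_c(m,t)$ exists. Both $\hat P_c(m,t)$ and $F_c(m)$ are real analytic in all their variables, including $c>0$, and $F_c(m)>0$. For $c\in I$ and $t\ge1$,
\begin{equation}\label{Xi}
\Xi(t):=\int_{m_0}^\infty\hat P_c(m,t)\,dm\le e^{-\frac43\ka^3t^3+Ct}.
\end{equation}
\end{cor}

\begin{proof}
We have $\sup_{[0,1]}\acal_2\le\mcal_1+1$. As in \cite{FV}, stationarity then gives, for $t\ge0$,
\begin{equation}\label{union}
\PP(\tcal_c>t,\ \mcal_c\ge m)\le\sum_{k\ge0}\big(1-F_1(c(t+k)^2+m-1)\big).
\end{equation}
Taking $m=-t$ and using $\mcal_c\ge\acal_2(0)$, we see that $\EE\tcal_c^2<\infty$.

We detect the maximizer by perturbing the barrier, as in \cite{MFQR,Pim}. The function $G$ is the distribution function of $\mcal^\epsilon=\max_u(\acal_2(u)-cu^2-\epsilon(u-t)_+^2)$. For $\epsilon>0$ the quotient $(\mcal_c-\mcal^\epsilon)/\epsilon$ lies between $0$ and $(\tcal_c-t)_+^2$. By uniqueness of the maximizer, it tends to the latter as $\epsilon\downarrow0$. Hence for every test function $\psi$,
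\begin{equation}\label{pert}
\int\psi(m)\,\partial_\epsilon G|_{\epsilon=0}\,dm=\EE\big[\psi(\mcal_c)(\tcal_c-t)_+^2\big].
\end{equation}
So $\hat P_c=-\frac12\partial_t^3\partial_\epsilon G|_{\epsilon=0}$ for $t>-\delta$, and the other values of $t$ follow by symmetry. A real analytic distribution function cannot vanish at any point.

By Proposition \ref{propG}, $\Upsilon(t)=\int_t^\infty\Xi$ is analytic and bounded in a fixed neighborhood of $[0,\infty)$. Consider the disc of radius $t^{-2}$ about a large $t$. By \eqref{union}, $\Upsilon\le\eta_t:=e^{-\frac43\ka^3t^3+Ct}$ on its real diameter. The two-constants theorem in each half disc gives $|\Upsilon|\le C\eta_t^{1-O(t^{-3})}\le C\eta_t$ within distance $t^{-5}$ of the center. Cauchy's estimate now yields \eqref{Xi}.
\end{proof}

\section{Airy formula for the joint density when $c>1$}\label{airy}

In this section $b=c-1>0$, $\alpha=(b/c)^{1/3}$ and $\beta=c^{-1/3}$. Let $\Sigma$ consist of the rays $\arg\la=0,\pm\frac{2\pi}3$, oriented outward, and put
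\begin{equation*}
\varrho(\la)=1\ \text{ if }\arg\la=0,\qquad\varrho(\la)=\pm\frac{B_\pm(\la)}{2\pi i\Ai(\la)}\ \text{ if }\arg\la=\pm\frac{2\pi}3.
\end{equation*}
Define
\begin{align}
K(x,x')&=\alpha\beta\int_\Sigma\Ai(\alpha x+\beta\la)\Ai(\alpha x'+\beta\la)\varrho(\la)\,d\la,\label{K}\\
f(x,u)&=\frac{\beta b^{2/3}}{2\pi i}\int_{i\R}e^{b^{2/3}u\la}\frac{\Ai(\alpha x+\beta\la)}{\Ai(\la)}\,d\la.\label{f}
\end{align}
The function $x\mapsto\re(x+\la)^{3/2}$ is nondecreasing and convex on $\R$. Hence
\begin{equation}\label{Aib}
|\Ai(x+\la)|\le Ce^{-\frac23\re(x+\la)^{3/2}}\le Ce^{-\frac23\re\la^{3/2}-x\re\la^{1/2}}.
\end{equation}
Since $\beta<1$, both integrals converge.

\begin{prop}\label{propK}
Let $c>1$, and let $K$ act on $L^2[m,\infty)$. Then
\begin{equation}\label{joint}
F_c(m)=\det(\1-K),\qquad\hat P_c(m,t)=F_c(m)\big\langle f(\cdot,t),(\1-K)^{-1}f(\cdot,-t)\big\rangle.
\end{equation}
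Moreover $\Xi(t)\le e^{-\ell^6t^3/3+Ct}$ for $t\ge1$.
\end{prop}

\begin{proof}
We start from the one-point formula for the KPZ fixed point \cite[Section 4]{MQR}, see also \cite{QRflat}. Put $A_x(u,y)=e^{\frac23u^3+u(x+y)}\Ai(x+y+u^2)$. Let $g$ be lower semicontinuous and bounded below, and let $t\in\R$. For a two-sided Brownian motion with $B(t)=y$, let $T_-\le t\le T_+$ be the times nearest to $t$ at which $B\ge g$. Put $W_x^\pm(y)=\EE[A_x(\mp T_\pm,B(T_\pm));|T_\pm|<\infty]$. Then
\begin{equation*}
\PP\big(\acal_2(u)-u^2\le m+g(u)\text{ for all }u\big)=\det(\1-K^g)_{L^2[m,\infty)},
\end{equation*}
where the kernel
\begin{multline}\label{mqr}
K^g(x,x')=\int_\R\Big[A_x(t,y)A_{x'}(-t,y)\\
-\big(A_x(t,y)-W_x^-(y)\big)\big(A_{x'}(-t,y)-W_{x'}^+(y)\big)\Big]dy
\end{multline}
does not depend on $t$. For $g(u)=bu^2$ we write $W_x^-(y)=W_x(t,y)$, and then $W_x^+(y)=W_x(-t,y)$.

\emph{Step 1: the moving frame.} As in \cite{Gro}, we trade the parabola for a linear potential. Let
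\begin{equation*}
(U_x,V_x)(u,z)=e^{\frac13b^2u^3-buz}(A_x,W_x)(u,bu^2-z).
\end{equation*}
Explicitly, $U_x=e^{\frac13c(c+1)u^3+ux-cuz}\Ai(x-z+cu^2)$. The function $U_x$ solves
\begin{equation}\label{pde}
\partial_uU=\partial_z^2U-bzU,
\end{equation}
and so does $V_x$ for $z>0$. By the Cameron--Martin formula,
\begin{equation}\label{V}
V_x(u,z)=\EE_z\big[e^{-b\int_0^TB}U_x(u-T,0)\big],\qquad z\ge0,
\end{equation}
where $T$ is the hitting time of zero.

Let $x$ be bounded below and $u$ bounded above. Then $U_x(u,0)$ and its derivatives are $O(e^{N(u-x)})$ for every $N$. Since $\EE_ze^{-NT}=e^{-\sqrt Nz}$, the function $V_x$ and its derivatives are $O(e^{N(u-x-z)})$ for every $N$. (For derivatives in $z$, use \eqref{pde} and interpolation.) These bounds justify the integrations by parts below, and the differentiations in trace norm.

Let $D_x=U_x-V_x$, which vanishes at $z=0$. For $u\ge1$ it evolves in $L^2(\R_+)$ under the Dirichlet semigroup of $\partial_z^2-bz$, whose spectrum is $\{b^{2/3}a_k\}$. So $\|D_x(u,\cdot)\|_2$ and $\partial_zD_x(u,0)$ decay exponentially as $u\to\infty$.

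\emph{Step 2: $\partial_zD_x(u,0)=f(x,u)$.} For $\la>0$ put $e(u,z)=e^{-b^{2/3}\la u}\Ai(\la+b^{1/3}z)$. By Green's identity,
\begin{equation*}
\frac d{du}\int_0^\infty D_x\,e\,dz=-e^{-b^{2/3}\la u}\Ai(\la)\,\partial_zD_x(u,0),\qquad\frac d{du}\int_\R U_x\,e\,dz=0.
\end{equation*}
As $u\to+\infty$ the first integral tends to zero. As $u\to-\infty$ the difference of the two integrals tends to zero. Therefore
\begin{equation*}
\Ai(\la)\int_\R e^{-b^{2/3}\la u}\partial_zD_x(u,0)\,du=\int_\R\Ai(x-z)\Ai(\la+b^{1/3}z)\,dz=\beta\Ai(\alpha x+\beta\la),
\end{equation*}
where the last convolution is computed by Fourier transform. The outer equality extends to $\re\la\ge0$, and inversion gives \eqref{f}.

\emph{Step 3: the density.} Raise the barrier $bu^2$ by $\epsilon\ge0$ on $(t,\infty)$. In \eqref{mqr} this replaces $W_{x'}(-t,y)$ by $W_{x'+\epsilon}(-t,y-\epsilon)$. The derivative of the kernel at $\epsilon=0$ is
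\begin{equation*}
\dot K_t(x,x')=\int_0^\infty D_x(t,z)Z_{x'}(-t,z)\,dz,\qquad Z_x=(\partial_x+\partial_z+bu)V_x .
\end{equation*}
The function $Z_x$ solves \eqref{pde}. Since $(\partial_x+\partial_z+bu)U_x=0$, we have $Z_x(u,0)=-f(x,u)$. Green's identity gives
\begin{equation}\label{Kdot}
\partial_t\dot K_t(x,x')=f(x,t)f(x',-t),\qquad\dot K_{+\infty}=0.
\end{equation}
The argument used for \eqref{pert} shows that
\begin{equation*}
\int_t^\infty\hat P_c(m,u)\,du=-F_c(m)\tr\big((\1-K^g)^{-1}\dot K_t\big).
\end{equation*}
Differentiating in $t$ gives \eqref{joint} with $K^g$ in place of $K$.

\emph{Step 4: $K^g=K$.} Take $t=0$ in \eqref{mqr} and apply $\partial_x+\partial_{x'}-\partial_y$ to the integrand. By \eqref{Kdot}, \eqref{f} and Plancherel's theorem,
\begin{align*}
(\partial_x+\partial_{x'})K^g&=\dot K_0(x,x')+\dot K_0(x',x)=-\int_\R f(x,u)f(x',-u)\,du\\
&=-\frac{\alpha^2}{2\pi i}\int_{i\R}\frac{\Ai(\alpha x+\beta\la)\Ai(\alpha x'+\beta\la)}{\Ai(\la)^2}\,d\la.
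\end{align*}
Integration by parts shows that \eqref{K} has the same derivative, because $(B_\pm/\Ai)'=\Ai^{-2}$ and the three values of $\varrho$ at the origin sum to zero. Both kernels vanish at infinity, so they coincide.

\emph{Step 5: the bound.} Let $x\ge m_0$ and $t\ge1$. Moving the contour in \eqref{f} to $1+i\R$ and using \eqref{Aib} gives $|f(x,t)|\le e^{Ct-\ep x}$. By \eqref{Aib} again, $U_x$ and its first derivatives at $z=0$, $u\le-t$ are at most $e^{-\ell^6t^3/3+Ct-x}$. By \eqref{V} and \eqref{pde}, a bound of this form also holds for $V_x(-t,z)$ and $\partial_z^2V_x(-t,z)$ on $0\le z\le1$. Hence it holds for $f(x,-t)$. Finally, $\|(\1-K)^{-1}\|$ is bounded for $m\ge m_0$. Integrating \eqref{joint} over $m\ge m_0$ finishes the proof.
\end{proof}

Together with \eqref{Xi}, this shows that for every $c>0$,
\begin{equation}\label{Xi2}
\Xi(t)\le e^{-I_ct^3+Ct},\qquad t\ge1.
\end{equation}

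\section{Riemann--Hilbert problem and the left tail of $F_c$}\label{rhp}

From now on we use the variables
\begin{equation*}
s=-\ell m/\ka,\qquad w=\ell^2t .
\end{equation*}
The range $c>0$ corresponds to $\nu<1$. Fix a compact interval $J\subset(-\infty,1)$ with $0$ in its interior, and a sufficiently thin complex neighborhood $\ucal$ of $J$. All estimates in this section are uniform in $\nu\in\ucal$.

\subsection{The problem}
Let $\nu\ne0$, and let $\vt$ be any value of $\arg\nu$. With the powers of $\nu$ determined by $\vt$, put
\begin{equation*}
M_\vt(\z)=\nu^{1/3}\frac{\Ai'}{\Ai}(\nu^{-2/3}\z).
\end{equation*}
In the sector $|\arg\z-\frac23\vt|\le\pi-\ep$ this function is analytic and $O(1+|\z|^{1/2})$. There $-\z^{-1/2}M_\vt$ has an asymptotic series in $\nu\z^{-3/2}$ with leading term $1$. Where two such sectors overlap, the Wronskian relation gives
\begin{equation}\label{Mdiff}
|M_{\vt+2\pi}-M_\vt|\le C(1+|\z|^{1/2})\big|e^{\frac4{3\nu}\z^{3/2}}\big|.
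\end{equation}

We define a piecewise analytic function $M$ on $|\arg\z|<\pi$. The pieces are listed in order of increasing $\arg\z$.
\begin{itemize}
\item If $\re\nu\ge0$, take $|\vt|\le\frac\pi2$. The pieces are $M_{\vt-2\pi}$, $M_\vt$, $M_{\vt+2\pi}$, separated by the rays $\arg\z=(\vt\pm2\pi)/3$.
\item If $\re\nu<0$, take $|\vt-\pi|<\frac\pi2$. The pieces are $M_{\vt-2\pi}$, $M_\vt$, separated by the ray $\arg\z=(\vt-\pi)/3$.
\item If $\nu=0$, then $M=-\z^{1/2}$.
\end{itemize}
We call the separating rays \emph{switching rays}. They lie in $|\arg\z|\le\frac{5\pi}6$, and we orient them outward, with the plus side on the left. On them,
\begin{equation}\label{Mjump}
|M_+-M_-|\le C\exp\Big(\frac43\min(0,\re\z^{3/2})-\ep|\z|^{3/2}\Big).
\end{equation}
Indeed, in the first case $\re(\z^{3/2}/\nu)=-|\z|^{3/2}\cos(\vt/2)/|\nu|$, and $\cos(\vt/2)/|\nu|\ge1+\ep$ because $\ucal$ is thin. In the second case $\re\z^{3/2}\ge0$ and $\re(\z^{3/2}/\nu)\le-|\z|^{3/2}/(\sqrt2|\nu|)$.

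Let $M^\uparrow$ and $M^\downarrow$ be the continuations of $M$ from above and from below to the sector $\Omega=\{|\arg(-\z)|\le\frac\pi8\}$. The odd powers of $\nu$ cancel in their difference, so
\begin{equation}\label{omega}
\omega(\z):=\frac i2(M^\uparrow-M^\downarrow)\sim(-\z)^{1/2}\Big(1+\sum_{k\ge1}\omega_k\nu^{2k}\z^{-3k}\Big),\qquad\z\to\infty\text{ in }\Omega.
\end{equation}

Put $\theta=\frac23\z^{3/2}+s\z^{1/2}$ and $N_0=\left(\begin{smallmatrix}1/2&1\\-1/2&1\end{smallmatrix}\right)$. The problem is to find an \emph{entire} $2\times2$ matrix $X(\z)$ such that
\begin{equation}\label{RH}
\Psi:=X\begin{pmatrix}1&M\\0&1\end{pmatrix}=\z^{-\sg_3/4}\big(N_0+o(1)\big)\z^{-\sg_3/4}e^{-\theta\sg_3},\qquad\z\to\infty.
\end{equation}
For the first column, \eqref{RH} is required in $|\arg\z|\le\frac{7\pi}8$. For the second it is required in $|\arg\z|\le\frac{9\pi}8$, with $M$ continued across the negative axis. At $\nu=0$ this is a Painlev\'e XXXIV problem of the kind studied in \cite{IKO}.

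Let $(\chi,\phi)$ be the first row of $\Psi$. For $w\in\R$ define
\begin{equation}\label{h}
h(s,w)=\frac1{2\pi i}\int_\Gamma e^{w\z}\phi\,d\z-\frac1{2\pi i}\sum_{\text{switching rays}}\int e^{w\z}(M_+-M_-)\chi\,d\z,
\end{equation}
where $\Gamma$ runs along two rays, from $e^{-7\pi i/8}\infty$ through $0$ to $e^{7\pi i/8}\infty$.

\begin{prop}\label{propRH}
There is $s_0$ such that \eqref{RH} has a solution for all $s\ge s_0$ and $\nu\in\ucal$. It is unique up to a constant, unipotent, lower triangular factor on the left. With $n=s^{3/2}$ and $y=1+\z/s$, the following hold.

\textup{(a)} For $|y|\ge\frac13$ and $|\arg y|\le\frac{7\pi}8$, and in the second formula also $|\z|>\frac s4$,
\begin{align*}
\chi&=\frac{e^{-\frac23(\z+s)^{3/2}}}{2\sqrt{\z+s}}(1+y^{-1/2})^{-1/2}\big(1+O(n^{-1}|y|^{-1/2})\big),\\
\phi&=e^{\frac23(\z+s)^{3/2}}(1+y^{-1/2})^{1/2}\big(1+O(n^{-1}|y|^{-1/2})\big).
\end{align*}
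The last factors have uniform asymptotic series in $1/n$, with coefficients rational in $y^{1/2}$. At the origin,
\begin{equation}\label{chi0}
\chi(0)=\frac{e^{-2n/3}}{2\sqrt{2s}}\Big(1-\frac7{24n}+O(n^{-2})\Big).
\end{equation}
Also, $|\chi|\le Ce^{-\frac23(\z+s)_+^{3/2}}$ for real $\z$, and $|\phi|\le e^{Cn}$ for $|\z|\le\frac s4$.

\textup{(b)} As $\z\to\infty$ along $\arg\z=\frac\pi3$,
\begin{equation}\label{q}
\tr(\Psi^{-1}\Psi'\sg_3)=-2\theta'-\frac1{2\z}+q_1\z^{-3/2}+q_2\z^{-5/2}+O(\z^{-7/2}).
\end{equation}
The functions $s^{-1/2}q_1$ and $s^{-3/2}q_2$ have asymptotic series in $n,1,n^{-1},\dots$, whose first three coefficients do not depend on $\nu$.

\textup{(c)} The functions $q_1$, $q_2$ and $h(s,w)$ are analytic in $\nu\in\ucal$.
\end{prop}

The proof is in Appendix \ref{appA}. Note that (c) includes the point $\nu=0$, where $M$ itself is not analytic in $\nu$.

\subsection{Differential identities}
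Regard
\begin{equation*}
\Lambda(s,\ka)=\log F_c(m)+\frac{\ka-1}{12}s^3+\frac1{24}\log\ka-\frac5{24}\nu
\end{equation*}
as a function of $s$ and $\ka$. The first identity below extends Schehr's formula \cite{Sch} to $c\ne1$.

\begin{prop}\label{propId}
For $\nu\in J$, $s\ge s_0$ and $t\in\R$,
\begin{gather}
\frac{\partial}{\partial s}\frac{\hat P_c(m,t)}{F_c(m)}=\ell^3h(s,w)h(s,-w),\label{id1}\\
\partial_s\Lambda=-q_1,\qquad\tfrac32\ka(\ka-1)\partial_\ka\Lambda=-q_2-\tfrac s2q_1.\label{id2}
\end{gather}
\end{prop}

\begin{proof}
For fixed $s$ and $w$, all terms are real analytic in $\nu\in J$, by Corollary \ref{cordens} and Proposition \ref{propRH}(c). It is therefore enough to consider $c>1$. We use the method of \cite{IIKS}; compare \cite{CCR} for Airy kernels with a weight on the real line.

\emph{Step 1: construction of $\Psi$.} Put
\begin{equation*}
\xi=\alpha m=-(\ka-1)^{1/3}s,\qquad\la=\nu^{-2/3}\z,\qquad x=\xi+\beta\la=\frac{\z-(\ka-1)s}{(\ka-1)^{2/3}}.
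\end{equation*}
Then $\frac23\la^{3/2}-\frac23x^{3/2}=\theta+O(\z^{-1/2})$. Let
\begin{equation*}
\mathbf a(x)=\binom{\Ai(x)}{\Ai'(x)},\qquad\mathbf b_\pm(x)=\binom{B_\pm(x)}{B_\pm'(x)},\qquad\mathbf a^\perp(x)=(-\Ai'(x),\Ai(x)).
\end{equation*}
Thus $\mathbf a^\perp\mathbf b_\pm=1$ and $K_{\Ai}(x,x')=\mathbf a^\perp(x')\mathbf a(x)/(x'-x)$.

Formula \eqref{K} writes $K$ as a product of two Hilbert--Schmidt operators. Exchanging them gives $F_c=\det(\1-\tilde K)$, where $\tilde K$ has kernel $K_{\Ai}$ on $\xi+\beta\Sigma$ with respect to $d\varsigma=\beta\varrho\,d\la$. Since $F_c>0$, we may define
\begin{equation*}
\mathbf f=\binom{f_1}{f_2}=(\1-\tilde K)^{-1}\mathbf a,\qquad Y(x)=I+\int\frac{\mathbf f(x')\mathbf a^\perp(x')}{x'-x}\,d\varsigma(x').
\end{equation*}
Then $\mathbf f=Y\mathbf a$ is entire, $Y_+-Y_-=2\pi i\varrho\,\mathbf f\mathbf a^\perp$, and $Y=I+Y_1x^{-1}+Y_2x^{-2}+O(x^{-3})$ with $\tr Y_1=0$. Define
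\begin{equation*}
\mathbf g=\begin{cases}\Ai(\la)Y\mathbf b_\pm,&0<\pm\arg\la<\frac{2\pi}3,\\ \Ai(\la)Y\mathbf b_\pm-B_\pm(\la)\mathbf f,&|\arg(-\la)|<\frac\pi3.\end{cases}
\end{equation*}
The second line is the same for both signs. The jump relation and $\mathbf b_--\mathbf b_+=2\pi i\mathbf a$ show that $\mathbf g$ has no jumps. Its singularity at $\la=0$ is at most logarithmic, so $\mathbf g$ is entire.

At a zero of $\Ai(\la)$ the Wronskian relation gives $\Ai'(\la)\mathbf g=\mathbf f$. Hence
\begin{equation*}
X=\beta^{1/4}\begin{pmatrix}1&0\\0&-(\ka-1)^{1/3}\end{pmatrix}\Big(\nu^{-1/3}\mathbf g,\ \frac{\mathbf f-\Ai'(\la)\mathbf g}{\Ai(\la)}\Big)
\end{equation*}
is entire. Apart from the constant factor on the left, the second column of $\Psi$ equals $Y\mathbf a/\Ai(\la)$ for $|\arg\z|<\frac{2\pi}3$. Since $M_{\pm2\pi}=\nu^{1/3}B_\mp'(\la)/B_\mp(\la)$, it equals $Y\mathbf b_\mp/B_\mp(\la)$ for $\frac{2\pi}3<\pm\arg\z\le\frac{9\pi}8$. The Airy asymptotics now give \eqref{RH}.

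\emph{Step 2: proof of \eqref{id1}.} For $0<\nu<1$, the bound \eqref{Mjump} holds for $M_{\pm2\pi}-M_0$ throughout $\frac{2\pi}3\le\pm\arg\z\le\frac{7\pi}8$. We can therefore rotate the switching rays in \eqref{h} onto $\Gamma$, and then straighten $\Gamma$:
\begin{equation}\label{hpos}
h(s,w)=\frac1{2\pi i}\int_{i\R}e^{w\z}\phi\,d\z,\qquad\phi=X_{12}+M_0\chi=\beta^{1/4}\frac{f_1(x)}{\Ai(\la)}.
\end{equation}
By the factorization of $K$, $f_1(x)$ is the value at $m$ of $(\1-K)^{-1}\Ai(\alpha\,\cdot+\beta\la)$. Since $b=\nu\ell^3$, \eqref{f} gives
\begin{equation*}
\big((\1-K)^{-1}f(\cdot,t)\big)(m)=\ka^{-1/2}\ell^2h(s,w).
\end{equation*}
For a symmetric kernel on $L^2[m,\infty)$, and functions $u_1,u_2$ independent of $m$,
\begin{equation*}
\partial_m\langle u_1,(\1-K)^{-1}u_2\rangle=-\big((\1-K)^{-1}u_1\big)(m)\,\big((\1-K)^{-1}u_2\big)(m).
\end{equation*}
Applied to \eqref{joint}, this is \eqref{id1}.

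\emph{Step 3: proof of \eqref{id2}.} Let $L=\log F_c$, at first as a function of $\xi$ and $\beta$. The Airy equation gives
\begin{align*}
(\partial_x+\partial_{x'})K_{\Ai}&=-\Ai(x)\Ai(x'),\\
(1+x\partial_x+x'\partial_{x'})K_{\Ai}&=\Ai'(x)\Ai'(x')-(x+x')\Ai(x)\Ai(x').
\end{align*}
Differentiating $\det(\1-\tilde K)$, we find
\begin{equation*}
L_\xi=-(Y_1)_{12},\qquad\xi L_\xi+\beta L_\beta=-(Y_1)_{21}-2(Y_2)_{12}.
\end{equation*}
Equivalently,
\begin{equation*}
\tr\Big(Y^{-1}Y'\begin{pmatrix}0&1\\x&0\end{pmatrix}\Big)=\frac{L_\xi}{\beta\la}+\frac{\beta L_\beta}{(\beta\la)^2}+O(\la^{-3}).
\end{equation*}
On the ray $\arg\z=\frac\pi3$ we have $\Psi=Y\mathbf B\Ai(\la)^{\sg_3}$ up to constant diagonal factors, where $\mathbf B=(\mathbf b_+,\mathbf a)$. The Airy asymptotics give
\begin{gather*}
\mathbf B\sg_3\mathbf B^{-1}=x^{-1/2}\begin{pmatrix}0&1\\x&0\end{pmatrix}+O(x^{-3/2}),\qquad\tr(\mathbf B^{-1}\mathbf B'\sg_3)=2x^{1/2}-\frac{x^{-5/2}}{16}+O(x^{-4}),\\
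2\frac{\Ai'}{\Ai}(\la)=-2\la^{1/2}-\frac1{2\la}+\frac5{16}\la^{-5/2}+O(\la^{-4}).
\end{gather*}
We insert these in \eqref{q} and pass to the variables $(s,\ka)$, using
\begin{equation*}
\partial_\xi=-(\ka-1)^{-1/3}\partial_s,\qquad\beta\partial_\beta=-\frac32\ka\partial_\ka+\frac{\ka s}{2(\ka-1)}\partial_s .
\end{equation*}
The result is
\begin{align*}
q_1&=-L_s-\frac{\ka-1}4s^2,\\
q_2&=-\frac32\ka(\ka-1)L_\ka+\frac s2L_s-\frac{(\ka-1)^2}8s^3-\frac{\ka-1}{16}+\frac{5\nu}{16}.
\end{align*}
Written in terms of $\Lambda$, this is \eqref{id2}.
\end{proof}

\subsection{Proof of Theorem \ref{left}}
The function $q_2+\frac s2q_1$ is analytic in $\nu\in\ucal$. By \eqref{id2} it vanishes at $\nu=0$. Subtracting its value at $\nu=0$ removes the terms of orders $n^2$, $n$ and $1$, by Proposition \ref{propRH}(b). It therefore has an asymptotic series which begins with $n^{-1}$. By the maximum principle, this remains true after division by $\nu$.

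Integrating \eqref{id2} from $\ka=1$, we conclude that $\Lambda(s,\ka)-\Lambda(s,1)$ has an asymptotic series in $s^{-3/2}$ with no constant term. Since $e^{\Lambda(s,1)}$ is given by \eqref{GOE}, and $J$ is arbitrary, the theorem follows.\qed

\section{Expansion of $h(s,\pm w)$ as $w\to+\infty$}\label{hexp}

In this section $\nu$ is real. By Proposition \ref{propRH}(a) and \eqref{Mjump}, the integrands in \eqref{h} are $O(e^{Cn+|w\z|-\ep|\z|^{3/2}})$. Hence
\begin{equation}\label{crude}
|h(s,\pm w)|\le e^{C(w^3+s^{3/2})},\qquad w\ge1,\ s\ge s_0 .
\end{equation}

\begin{prop}\label{propminus}
As $w\to\infty$, uniformly for $\nu\in J$ and $s_0\le s\le w^{5/4}$,
\begin{equation*}
h(s,-w)=\sqrt{\frac w\pi}\,e^{-\frac{w^3}3+ws}\Big(1+\frac{\sqrt s}w\Big)^{1/2}\Big(1+O\Big(\frac1{sw}\Big)\Big).
\end{equation*}
For $s\asymp\sqrt w$, the last two factors have a complete expansion in powers of $w^{-3/4}$, with coefficients smooth in $s/\sqrt w$.
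\end{prop}

\begin{proof}
Deform $\Gamma$ to the line $\re\z=w^2-s$, using \eqref{hpos} if $\nu>0$. If $\nu<0$, the part $[w^2-s,\infty)$ of the switching ray remains. It contributes $O(e^{-w^3+ws})$, which is negligible.

On the line put $\z+s=w^2(1+iu)$. By Proposition \ref{propRH}(a), the exponent is
\begin{equation*}
ws+w^3\Big(\frac23(1+iu)^{3/2}-1-iu\Big)=ws-\frac{w^3}3-\frac{w^3u^2}4+O(w^3|u|^3).
\end{equation*}
Its real part decreases strictly in $|u|$. In the amplitude, $y^{-1/2}=(\sqrt s/w)(1+iu)^{-1/2}$. The saddle point method gives both statements, since for $s\asymp\sqrt w$ both $1/n$ and $\sqrt s/w$ are of order $w^{-3/4}$.
\end{proof}

For $w>0$ we fold $\Gamma$ onto the negative axis if $\nu\le0$. If $\nu>0$, we close the contour in \eqref{hpos} to the left, passing between consecutive poles. In all cases
\begin{equation}\label{spec}
h(s,w)=\int_\R e^{w\z}\chi(\z)\,d\rho_\nu(\z),\qquad
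d\rho_\nu=\begin{cases}\nu\sum_k\delta_{\nu^{2/3}a_k},&\nu>0,\\[2pt]\pi^{-1}(-\z)_+^{1/2}d\z,&\nu=0,\\[2pt]\dfrac{|\nu|^{1/3}\,d\z}{\pi^2(\Ai^2+\Bi^2)(|\nu|^{-2/3}\z)},&\nu<0.\end{cases}
\end{equation}
These three measures account for the three cases of Theorem \ref{main}. Put $\z_1=\nu^{2/3}a_1$ for $\nu>0$, and
\begin{equation*}
\mu=\frac{(1-\ka)_+}{1+\ka},\qquad\text{so that}\qquad\frac{1-\mu^2}3w^3=I_ct^3 .
\end{equation*}

\begin{prop}\label{propplus}
Fix $\nu\in J$ and let $w\to\infty$. For $s_0\le s\le w^{5/4}$,
\begin{equation}\label{hbound}
|h(s,w)|\le w^C\exp\Big(\frac{\mu^2w^3}3-\mu ws+\frac{Cs^2}w\Big).
\end{equation}
For $s\asymp\sqrt w$,
\begin{equation*}
h(s,w)=\begin{cases}
\mu\sqrt{\dfrac w\pi}\exp\Big(\dfrac{\mu^2w^3}3-\mu ws-\dfrac{(1-\mu)s^2}{4\mu w}\Big)\big(1+O(w^{-3/4})\big),&\nu<0,\\[10pt]
\dfrac{e^{-\frac23s^{3/2}}}{4\sqrt{2\pi s}\,w^{3/2}}\Big(1+\dfrac{3\sqrt s}{2w}-\dfrac7{24s^{3/2}}+O(w^{-3/2})\Big),&\nu=0,\\[10pt]
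\dfrac\nu{2\sqrt{2s}}\,e^{\z_1w-\frac23s^{3/2}-\z_1\sqrt s}\big(1+O(w^{-1/4})\big),&\nu>0.
\end{cases}
\end{equation*}
The last factors have complete expansions with coefficients smooth in $s/\sqrt w$. They are in powers of $w^{-3/4}$ if $\nu\le0$, and of $w^{-1/4}$ if $\nu>0$.
\end{prop}

\begin{proof}
Since $\chi$ is bounded on $\R$, the half-line $\z\le0$ contributes $O(1)$ to \eqref{spec}. This proves \eqref{hbound} for $\nu\ge0$. By Proposition \ref{propRH}(a) and convexity,
\begin{equation}\label{chib}
|\chi(\z)|\le Ce^{-\frac23s^{3/2}-\sqrt s\,\z},\qquad\z\in\R.
\end{equation}
Moreover $\chi(\z)=\chi(0)e^{-\sqrt s\z}(1+O(|\z|/s+\z^2/\sqrt s))$ for bounded $\z$, with a complete expansion.

Let $s\asymp\sqrt w$. If $\nu>0$, then \eqref{chib} shows that the atom at $\z_1$ gives $h$ up to an exponentially small relative error. If $\nu=0$, Watson's lemma gives
\begin{equation*}
h(s,w)=\frac{\chi(0)}{2\sqrt\pi\,(w-\sqrt s)^{3/2}}\big(1+O(w^{-3/2})\big),
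\end{equation*}
with a complete expansion. In both cases it remains to insert \eqref{chi0}.

Now let $\nu<0$, and write $\z=p^2$ on the positive axis. The density of $\rho_\nu$ is $\pi^{-1}pe^{-4p^3/(3|\nu|)}$ times an asymptotic series in $p^{-3}$. Also $1+2/|\nu|=1/\mu$. So the exponent in \eqref{spec} is
\begin{equation*}
\frac{\mu^2w^3}3-(p-\mu w)^2\Big(\frac w3+\frac{2p}{3\mu}\Big)-\frac23\big((p^2+s)^{3/2}-p^3\big).
\end{equation*}
This is at most $\frac13\mu^2w^3-\frac w3(p-\mu w)^2-sp$, which gives \eqref{hbound}. For $s\asymp\sqrt w$ put $p=\mu w+u/\sqrt w$, and use
\begin{equation*}
\frac23\big((p^2+s)^{3/2}-p^3\big)=sp+\frac{s^2}{4p}+O(s^3p^{-3}).
\end{equation*}
The amplitude is $\pi^{-1}p\,(1+O(w^{-3/4}))\,dp$. The Gaussian integral in $u$ contributes $\sqrt{\pi/w}\,e^{s^2/(4w)}$. All further terms are powers of $w^{-3/4}$ times polynomials in $u$.
\end{proof}

\section{Large $t$ expansion of $\hat P_c(t)$}\label{largeexp}

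\subsection{Reduction to a single integral}
Put $\bar F(s)=\int_s^\infty F_c(-\ka r/\ell)\,dr$. By Theorem \ref{left} and integration by parts,
\begin{equation}\label{Fbar}
\bar F(s)=\frac{4\gamma_c}\ka s^{-33/16}e^{-\frac\ka{12}s^3-\frac13s^{3/2}}\big(1+O(s^{-3/2})\big),
\end{equation}
with a complete expansion. For $c=1$ the last factor is $1-\frac{97}{48}s^{-3/2}+O(s^{-3})$, by \eqref{GOE}.

Take $m_0=-\ka s_0/\ell-1$. There is $m'\in[m_0,m_0+1]$, depending on $t$, with $\hat P_c(m',t)\le\Xi(t)$. The corresponding $s'=-\ell m'/\ka$ is bounded and at least $s_0$. We integrate \eqref{id1} from $s'$, multiply by $F_c(m)$, and integrate over $m\le m'$. Fubini's theorem applies by \eqref{crude}, and we obtain
\begin{equation}\label{master}
\hat P_c(t)=\ka\ell^2\int_{s'}^\infty h(s,w)h(s,-w)\bar F(s)\,ds+O(\Xi(t)).
\end{equation}

Let $S=2\sqrt{(1-\mu)w/\ka}$. This is the $S$ of Theorem \ref{main}, and
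\begin{equation}\label{cubic}
(1-\mu)ws-\frac\ka{12}s^3=\frac\ka6S^3-\frac\ka{12}(s-S)^2(s+2S).
\end{equation}
By Propositions \ref{propminus} and \ref{propplus}, for $s\le w^{5/4}$ the integrand in \eqref{master} is bounded in modulus by
\begin{equation*}
w^C\exp\Big(-I_ct^3+\frac\ka6S^3-\frac\ka{12}(s-S)^2(s+2S)+\frac{Cs^2}w\Big).
\end{equation*}
For $s>w^{5/4}$ it is $O(e^{-\ep s^3})$, by \eqref{crude}. Using \eqref{Xi2} and $S^3\asymp t^{3/2}$, we conclude that
\begin{equation}\label{window}
\hat P_c(t)=\ka\ell^2\int_{S/2}^{2S}h(s,w)h(s,-w)\bar F(s)\,ds+O\big(e^{-I_ct^3+\frac\ka6S^3-\ep t^{3/2}}\big).
\end{equation}
On $[S/2,2S]$ all three factors have complete expansions. We integrate them term by term with formula \eqref{laplace} of Appendix \ref{appB}, whose parameters are called $r$ and $a$.

\subsection{Proof of Theorem \ref{main}}
(i) Here $r=\frac{33}{16}$ and $a=\frac13$. The remaining factor in the integrand of \eqref{window}, including $\ka\ell^2$, is
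\begin{equation*}
\frac{4\ell^2\gamma_c\,\mu w}\pi\exp\Big(-I_ct^3-\frac{(1-\mu)s^2}{4\mu w}\Big)\big(1+O(t^{-3/4})\big).
\end{equation*}
The formula follows, since $8\mu w=(1-\ka)S^2$ and $(1-\mu)S^2/(4\mu w)=4\ka/(1-c)$.

(ii) Here $r=\frac{41}{16}$, $a=1$, $w=2^{2/3}t=S^2/4$ and $S^{3/2}=4t^{3/4}$. The leading term is
\begin{equation*}
\sqrt{\frac2\pi}\,\frac{\gamma_1}t\,S^{-49/16}\exp\Big(-\frac43t^3+\frac{S^3}6-S^{3/2}+\frac94\Big)=\tau e^{-\frac43\varphi(t)}t^{-81/32}.
\end{equation*}
The factors $h(s,-w)$, $h(s,w)$, $\bar F(s)$ and the integral \eqref{laplace} contribute, in this order, the relative correction
\begin{equation*}
\Big[2+\Big(6-\frac7{24}\Big)-\frac{97}{48}+\frac{117}{16}\Big]S^{-3/2}=13S^{-3/2}=\frac{13}{4t^{3/4}}.
\end{equation*}

(iii) Again $r=\frac{41}{16}$ and $a=1$. The remaining factor is
\begin{equation*}
\sqrt2\,\nu\ell^2\gamma_c\sqrt{\frac w\pi}\,e^{-I_ct^3+\z_1w-\z_1\sqrt s}\big(1+O(t^{-1/4})\big).
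\end{equation*}
The formula follows, since $2\sqrt{w/\ka}=S$ and $\z_1w=a_1(c-1)^{2/3}t$.

In all three cases the integral is $\exp(-I_ct^3+\frac\ka6S^3+O(t))$. The error term in \eqref{window} therefore affects no term of the series.\qed

\section{Proofs of Corollary \ref{main2} and Theorem \ref{cross}}\label{proofcor}

\begin{proof}[Proof of Corollary \ref{main2}]
Truncating the series in Theorem \ref{main} gives $\hat P_c(t)=e^{-\Phi(t)}(1+O(t^{-3/2}))$, where $\Phi$ is smooth, $\Phi'=3I_ct^2+O(t^{1/2})$ and $\Phi''=O(t)$. Integration by parts gives
\begin{equation*}
\int_t^\infty e^{-\Phi}=\frac{e^{-\Phi(t)}}{\Phi'(t)}\big(1+O(t^{-3})\big).
\end{equation*}
Since $\hat P_c$ is even, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
We have $\nu w^{3/2}=(c-1)t^{3/2}=v$. The measures in \eqref{spec} make sense for every real index, and by scaling
\begin{equation*}
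h(s,w)=w^{-3/2}\int_\R e^\z\chi(\z/w)\,d\rho_v(\z).
\end{equation*}
In particular $h(s,w)=O(1)$. For $s\asymp\sqrt w$ we have $\chi(\z/w)/\chi(0)\to1$ uniformly on $|\z|\le\sqrt w$, and the rest of the integral is negligible by \eqref{chib}. So $h(s,w)\sim\chi(0)w^{-3/2}\int e^\z d\rho_v$.

Next,
\begin{equation*}
2\sqrt\pi\int_\R e^\z\,d\rho_v=\EE\,e^{-\sqrt2\,v\mathcal B}.
\end{equation*}
For $v>0$ this is the formula of Darling and Louchard,
\begin{equation*}
\EE e^{-x\mathcal B}=\sqrt{2\pi}\,x\sum_k\exp(2^{-1/3}a_kx^{2/3}),\qquad x>0,
\end{equation*}
see \cite{Jan}. It extends to $v\le0$ by analyticity. Indeed, the expectation is entire in $v$. The integral $\int e^{w\z}d\rho_\nu$ equals \eqref{h} with $\chi=1$ and $\phi=M$, so it is analytic in $\nu$ by the last step of Appendix \ref{appA}.

Theorem \ref{left}, Proposition \ref{propminus}, \eqref{crude} and \eqref{Xi} are uniform near $c=1$, and $\frac43\ka^3t^3=\frac13w^3+O(1)$. Hence the proof of Theorem \ref{main}(ii) applies, with $S=2\sqrt{w/\ka}$ and the additional factor $\EE e^{-\sqrt2v\mathcal B}$. It remains to note that $S^{3/2}=4t^{3/4}+o(1)$ and
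\begin{equation*}
\frac{w^3}3=\frac43t^3+2vt^{3/2}+\frac7{12}v^2+o(1),\qquad\frac\ka6S^3=\frac83t^{3/2}+\frac43v+o(1).\qedhere
\end{equation*}
\end{proof}

\appendix

\section{Steepest descent analysis of $\Psi$}\label{appA}

We prove Proposition \ref{propRH} by the Deift--Zhou method \cite{DZ}, using the small norm theory in the form of \cite[Section 7]{DKMVZ}.

\emph{The parametrix.} Let $g=\frac23(\z+s)^{3/2}$, $N=(\z+s)^{-\sg_3/4}N_0$, and
\begin{equation*}
D=\big(\sqrt{\z+s}+\sqrt s\big)^{1/2}e^{d},\qquad d(\z)=\frac{\sqrt{\z+s}}{2\pi}\int_{-\infty}^{-s}\frac{\log(\omega(u)/\sqrt{-u})}{\sqrt{-u-s}\,(\z-u)}\,du.
\end{equation*}
Then $D_+D_-=\omega$ on $(-\infty,-s)$, and $D\sim\z^{1/4}$ at infinity. By \eqref{omega}, $d=O(n^{-2}(1+|y|)^{-1/2})$. It has an asymptotic series in $\nu^2n^{-2}$ with coefficients rational in $y^{1/2}$.

For $|y|>\frac14$ put
\begin{equation*}
\Pi=N(De^g)^{-\sg_3}\times\begin{cases}I,&|\arg y|<\frac{15\pi}{16},\\[2pt]\left(\begin{smallmatrix}1&0\\\pm i/(2\omega)&1\end{smallmatrix}\right),&\frac{15\pi}{16}<\pm\arg y<\pi.\end{cases}
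\end{equation*}
For $|y|<\frac14$ and $\pm\im\z>0$ put
\begin{equation*}
\Pi=E\,\big(\pi^{1/2}\mathbf a(\z+s),\ \pi^{-1/2}\mathbf b_\pm(\z+s)\big)\,\omega^{-\sg_3/2},\qquad E=N(\omega^{1/2}/D)^{\sg_3}N^{-1}.
\end{equation*}
The function $\eta=\log(D/\omega^{1/2})=\frac12\operatorname{artanh}\sqrt y+O(n^{-2})$ is odd in $\sqrt y$. Therefore
\begin{equation*}
\hat E:=s^{\sg_3/4}Es^{-\sg_3/4}=\begin{pmatrix}\cosh\eta&y^{-1/2}\sinh\eta\\y^{1/2}\sinh\eta&\cosh\eta\end{pmatrix}
\end{equation*}
is analytic in the disc. On $(-\infty,-\frac34s)$, oriented to the right, we have
\begin{equation*}
\Pi_+=\Pi_-\begin{pmatrix}1&-2i\omega\\0&1\end{pmatrix},\qquad-2i\omega=M^\uparrow-M^\downarrow.
\end{equation*}

\emph{Existence.} Let $\tilde M=M$ for $|\z|>\frac s4$, and $\tilde M=0$ otherwise. We seek $X$ in the form
\begin{equation*}
X=s^{-\sg_3/4}R(y)s^{\sg_3/4}\,\Pi\begin{pmatrix}1&-\tilde M\\0&1\end{pmatrix},\qquad R(\infty)=I.
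\end{equation*}
For $X$ to be entire, $R$ must cancel the jumps of the other factors. These lie on the following contours.
\begin{itemize}
\item The rays $\arg y=\pm\frac{15\pi}{16}$, $|y|>\frac14$. The jump minus $I$ carries the factor $e^{2g}$.
\item The circle $|\z|=\frac s4$ and the segment $[-\frac34s,-\frac14s]$. The factor is $e^{-2g}$.
\item The switching rays, for $|\z|>\frac s4$. The factor is $(M_+-M_-)e^{-2g}$. It is $O(e^{-\ep|\z|^{3/2}})$, by \eqref{Mjump} and $\re(\z+s)^{3/2}\ge\re\z^{3/2}$.
\item The circle $|y|=\frac14$.
\end{itemize}
On the first three the jump is $I+O(e^{-\ep n(1+|y|)^{3/2}})$. On the last, the Airy asymptotics give $R_{\rm out}=R_{\rm in}(I+\Delta)$, where
\begin{equation*}
\Delta=\frac1{48n}\hat E\begin{pmatrix}0&5y^{-2}\\-7y^{-1}&0\end{pmatrix}\hat E^{-1}+O(n^{-2}),
\end{equation*}
with a complete series in $1/n$.

So $R$ exists for large $s$, has determinant $1$, and has an asymptotic series in $1/n$ with remainders $O(n^{-k}(1+|y|)^{-1})$. For $|y|>\frac14$ the coefficients are polynomials in $1/y$. The first is the polar part of the leading term of $\Delta$, which gives
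\begin{equation}\label{R1}
R_{11}=1-\frac1{8ny}+O(n^{-2}),\qquad R_{12}=\frac1n\Big(\frac1{16y}+\frac5{48y^2}\Big)+O(n^{-2}).
\end{equation}
Condition \eqref{RH} is immediate for $|\arg\z|\le\pi$. For the continued second column it follows from the jump of $\Pi$ on the negative axis.

\emph{Uniqueness.} Let $\tilde X$ be another solution. Outside $\Omega$, compute $\tilde XX^{-1}$ from the two columns of $\Psi$. Inside $\Omega$, compute it from the two continuations of the second column. In both regions it equals $\z^{-\sg_3/4}(I+o(1))\z^{\sg_3/4}$. By Liouville's theorem it is constant, lower triangular and unipotent. Such a factor changes neither $(\chi,\phi)$ nor \eqref{q}.

\emph{Proof of \textup{(a)}.} In the stated regions,
\begin{equation*}
\chi=\frac{e^{-g}}{2D(\z+s)^{1/4}}\big(R_{11}-y^{1/2}R_{12}\big),\qquad\phi=\frac{De^{g}}{(\z+s)^{1/4}}\big(R_{11}+y^{1/2}R_{12}\big).
\end{equation*}
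This gives the expansions. Formula \eqref{chi0} follows from \eqref{R1} at $y=1$, since $\frac18+\frac1{16}+\frac5{48}=\frac7{24}$. The two bounds follow from the formulas for $\Pi$ and the boundedness of $R$.

\emph{Proof of \textup{(b)}.} The ray $\arg\z=\frac\pi3$ is never a switching ray. For large $\z$ on it,
\begin{equation*}
s\tr(\Psi^{-1}\Psi'\sg_3)=-2n\sqrt y-2\partial_y\log D-\tr\Big(R^{-1}\partial_yR\begin{pmatrix}0&y^{-1/2}\\y^{1/2}&0\end{pmatrix}\Big).
\end{equation*}
Here $\log D=\frac14\log\z+\frac12\operatorname{arsinh}\sqrt{s/\z}+d$. Expanding in $s/\z$ gives \eqref{q}, with $s^{-1/2}q_1$ and $s^{-3/2}q_2$ as the coefficients of $(s/\z)^{3/2}$ and $(s/\z)^{5/2}$. The parameter $\nu$ enters the asymptotic series only through $\nu^2n^{-2}$.

\emph{Proof of \textup{(c)}.} The bound \eqref{Mjump} persists in small sectors around the switching rays. A small rotation of these rays therefore does not change the problem \eqref{RH}. By Cauchy's theorem it does not change \eqref{h} either. So the rays may be kept fixed while $\nu$ varies near a point $\nu_0\ne0$. Then $\Pi$, $M$ and the jumps of $R$ are analytic in $\nu$, and hence so are $R$, $q_1$, $q_2$ and $h$.

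It remains to treat the imaginary axis, where $|\nu|$ is small. For imaginary $\nu\ne0$ both prescriptions for $M$ make sense, and we claim that they give the same result. Take $\vt=\frac\pi2$; the other case is symmetric. The two versions of $M$ differ only in the sectors
\begin{equation*}
-\tfrac\pi2\le\arg\z\le-\tfrac\pi6\qquad\text{and}\qquad\tfrac{5\pi}6\le\arg\z\le\tfrac{9\pi}8 .
\end{equation*}
By \eqref{Mdiff}, the difference there is $O(e^{-|\z|^{3/2}/(2|\nu|)})$. On the other hand $X=O(e^{|\z|^{3/2}})$. So the two problems \eqref{RH} have the same solutions, and the same $q_1$ and $q_2$.

They also give the same $h$. To see this, rotate the ray $\arg\z=-\frac\pi2$ to $\arg\z=-\frac\pi6$. Then rotate the ray $\arg\z=\frac{5\pi}6$ onto $\Gamma$, where it cancels the difference between the two versions of $\phi$.

Thus $q_1$, $q_2$ and $h$ are analytic in $\ucal\setminus\{0\}$. As $\nu\to0$ we have $M\to-\z^{1/2}$, and the jumps of $R$ converge to those for $\nu=0$. The three functions are therefore continuous at $\nu=0$, and the singularity is removable.\qed

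\section{A Laplace integral}\label{appB}

Let $r$ and $a$ be fixed, let $S\to\infty$, and put $s=S+uS^{-1/2}$. Then
\begin{multline*}
-\frac\ka{12}(s-S)^2(s+2S)-as^{3/2}-r\log\frac sS\\
=-aS^{3/2}-\frac\ka4u^2-\frac32au-\Big(\frac\ka{12}u^3+\frac38au^2+ru\Big)S^{-3/2}+\cdots.
\end{multline*}
By Laplace's method,
\begin{multline}\label{laplace}
\int_{S/2}^{2S}s^{-r}e^{-\frac\ka{12}(s-S)^2(s+2S)-as^{3/2}}ds\\
=2\sqrt{\frac\pi\ka}\,S^{-r-1/2}e^{-aS^{3/2}+\frac{9a^2}{4\ka}}\big(1+e_1S^{-3/2}+\cdots\big),
\end{multline}
with a complete series in $S^{-3/2}$. Here $e_1=-\EE[\frac\ka{12}u^3+\frac38au^2+ru]$, where $u$ is Gaussian with mean $-3a/\ka$ and variance $2/\ka$. For $\ka=a=1$ and $r=\frac{41}{16}$,
\begin{equation*}
e_1=\frac{45}{12}-\frac{33}8+\frac{123}{16}=\frac{117}{16}.
\end{equation*}
An additional smooth function of $s/S$, or the factor $e^{-\z_1\sqrt s}$, is treated by Taylor expansion at $s=S$. Replacing it by its value at $S$ causes a relative error $O(S^{-3/2})$ in the first case, if that value is nonzero, and $O(S^{-1})$ in the second.

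\section{The formula of Bothner and Liechty}\label{appC}

We compare Theorem \ref{main}(ii) with \cite{BL}. This appendix uses the notation of that paper, in which $w=2^{4/3}t$, and it is not needed for our proofs. There are two differences.

First, the factor $4/\pi^2$ in Schehr's formula is omitted in \cite[Section 4]{BL} when the density is split as $P_1+P_2$.

Second, in the evaluation of $P_2$ the resolvent kernel $K(x,u)$ is replaced by $K(0,u)$ under the integral $\int_0^\infty e^{-wx}dx$. This multiplies $P_1$ by $1+K(0,u_0)/w$, where $u_0$ is the saddle point. However, $K(0,u_0)/w=1-2w^{-3/4}+O(w^{-3/2})$ is not small, and the replacement is not valid. Proposition \ref{propminus} shows that the correct multiplier is $\exp(K(0,u_0)/w)$, up to a relative error $O(w^{-3/2})$.

With both changes, the constant of \cite{BL} is multiplied by $\frac4{\pi^2}\cdot\frac e2$. The relative correction $\frac{17}2w^{-3/4}$ found there for $P_1$ becomes $\frac{13}2w^{-3/4}=\frac{13}4t^{-3/4}$. This agrees with Theorem \ref{main}(ii).

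\end{document}
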